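\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ut}{\underline{\theta}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\begin{center}
{\Large\bf Boundary classification for networks of islands and seed banks}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We study Wright-Fisher diffusions on finitely many islands, coupled by migration and by seed banks with general dormancy times. For every face of the state space, of any codimension, and every interior initial state, we compute a deterministic function which decides whether, when and where the face can be reached, the critical case included. For finite networks with two-way mutation this gives necessary and sufficient conditions for the hitting probability to be zero, one, or strictly in between. The same function determines the Hausdorff dimension of the set of late visiting times and the decay exponent of the transition and stationary distributions at the face. This sharpens and extends the classification of the \emph{seed bank} and the \emph{two-island diffusion} in \cite{BBGW17}. The main tool is an extension of McKean's argument: a square-root process with an adapted H\"older continuous drift never vanishes at a time at which Feller's condition holds, even if it holds only at that time and only with equality.
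\end{abstract}

\section{Introduction}

In the one-dimensional \emph{Wright-Fisher diffusion}, a single number governs the loss of an allele. If mutation produces the allele at rate $u$ and genetic drift acts at rate $\alpha^2$, then the frequency $0$ is accessible precisely when $2u/\alpha^2<1$. This is \emph{Feller's condition}, and the same ratio is the exponent at $0$ of the stationary Beta law, see e.g.\ \cite{Et11}.

In a structured population the allele is also supplied by migrants, or by individuals returning from a \emph{seed bank} \cite{KKL01,BGKW16}, so that the ratio becomes a random process. For two colonies, Blath, Buzzoni, Gonz\'alez Casanova and Wilke Berenguer \cite[Theorem 3.1]{BBGW17} showed that a coordinate avoids $0$ \emph{for all} interior initial distributions if and only if its own mutation rate satisfies $2u\ge\alpha^2$. Their proof combines McKean's argument \cite{MPS11} with a criterion for polynomial diffusions \cite[Theorem 5.7]{FL16}. When the condition fails, it shows that $0$ can be hit from initial states close to a corner. It leaves open what happens from a given state, whether the boundary is hit almost surely, at which points and times it is hit, and whether the corners are reached. The answers depend on more than $u$ and $\alpha$. For example, we will see that mutation in the seed bank can keep an allele present in the active population forever although $u=0$.

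Several related results are known. Smooth boundary pieces of Markov diffusions are classified by the sign of the Fichera drift \cite{Fr75}. Bayraktar and Xing \cite{BX26} recently treated the case of vanishing Fichera drift for the first exit of diffusions that are elliptic in the interior. In higher codimension they give a sufficient test for non-attainment, and exact criteria for particular families. Sufficient conditions for multi-type branching processes are in \cite{FJR19,JZ25}. For Kimura diffusions, which carry noise in every direction, Epstein and Mazzeo \cite{EM16} obtain heat kernel bounds when the inward drift is strictly positive. Epstein and Pop \cite{EP16} describe the hitting distribution of absorbing faces, and show by an example that a corner can be hit when the inward drift vanishes on only part of a face. Among processes with memory, the Volterra square-root process with a regular kernel admits a time-dependent sufficient Feller condition \cite{FGW26,BJ26}. The bounds on its negative moments in \cite{FGW26} leave a gap that is caused by the memory. Hitting probabilities strictly between $0$ and $1$ appear in \cite{CJZ26} for a branching equation with deterministic time-dependent immigration, and \cite{AHM25} bounds the dimension of collision times of particle systems by comparison with Bessel processes. We are not aware of an exact criterion covering faces of every codimension in the presence of noiseless colonies or memory. Our aim is to give one for the Wright-Fisher models below.

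We proceed as follows. Section \ref{ssn:models} introduces networks of islands and seed banks, and Section \ref{ssn:delay} embeds them in a class of delay equations. Section \ref{sec:zeros} describes the zeros of a square-root process with random drift. The new idea of the paper is in Proposition \ref{prop:polar} there, which handles the times at which Feller's condition holds with equality. Section \ref{sec:boundary} contains the main result, Theorem \ref{thm:main}, and its consequences for the two models of \cite{BBGW17}. In Section \ref{sec:moments} we find the decay exponent of the transition and stationary distributions at every face. The remaining tools are classical: additivity of squared Bessel processes \cite{SW73}, comparison, and steering along a prescribed path as in the support theorem \cite{SV72}.

\subsection{The models}\label{ssn:models}

We work on a filtered probability space satisfying the usual conditions, with independent $(\F_t)$-Brownian motions $B_1,B_2,\dots$

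\begin{defn}[Finite network]\label{def:network}
Let $N\ge d\ge1$. Fix mutation rates $u_1^i,u_2^i\ge0$ and an irreducible $N\times N$ matrix of migration rates $c_{ij}\ge0$ with $c_{ii}=0$. Let $\alpha_i>0$ for $i\le d$ (the \emph{active} colonies) and $\alpha_i=0$ for $i>d$ (the \emph{seed banks}). The \emph{network diffusion} is the $[0,1]^N$-valued solution of
\begin{equation}\label{eq:network}
\dd X_i=\Big[-u_1^iX_i+u_2^i(1-X_i)+\sum_{j}c_{ij}(X_j-X_i)\Big]\dd t+\alpha_i\sqrt{X_i(1-X_i)}\,\dd B_i,
\end{equation}
started at a point of $(0,1)^N$. It has \emph{two-way mutation} if $\sum_iu_1^i>0$ and $\sum_iu_2^i>0$.
\end{defn}

Strong existence and uniqueness follow from \cite{SS80}. Put $\lambda_i:=u_1^i+u_2^i+\sum_jc_{ij}$. For a seed bank we have $X_i(t)\ge X_i(0)e^{-\lambda_it}$, and likewise for $1-X_i$. Hence only active coordinates can reach $0$ or $1$.

\begin{rem}[Two colonies]\label{rem:two}
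For $N=2$ we use the notation of \cite{BBGW17}. The process is $(X,Y)$, started at $(x,y)$. The first colony has parameters $u_1,u_2,\alpha$ and $c=c_{12}$, and the second has $u_1',u_2',\alpha'$ and $c'=c_{21}$. The case $d=2$ is the two-island diffusion, and $d=1$ is the seed bank diffusion.
\end{rem}

\subsection{A stochastic delay formulation}\label{ssn:delay}

As observed in \cite[Section 1.2]{BBGW17}, seed banks can be integrated out at the price of a delay. We take the resulting equation, with a general delay kernel and with selection, as our basic object.

\begin{defn}[Delay model]\label{def:delay}
For $i,j\le d$ let $\alpha_i>0$ and $\lambda_i,c_{ij}\ge0$. Let $k_{ij}\ge0$ be bounded integrable functions and $g_i\ge0$ Lipschitz functions on $[0,\infty)$ such that
\[
\bar g_i(t):=\lambda_i-g_i(t)-\sum_j\Big(c_{ij}+\int_0^tk_{ij}(r)\,\dd r\Big)\ge0\qquad\text{for all }t\ge0.
\]
Let the selection coefficients $s_i(t)$ be progressively measurable and uniformly bounded. A \emph{delay model} is any continuous adapted $[0,1]^d$-valued process $X$, started at a point $x\in(0,1)^d$, with
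\begin{align}
\dd X_i&=\big[\beta_i-\lambda_iX_i+s_iX_i(1-X_i)\big]\dd t+\alpha_i\sqrt{X_i(1-X_i)}\,\dd B_i,\label{eq:delay}\\
\beta_i(t)&=g_i(t)+\sum_jc_{ij}X_j(t)+\sum_j\int_0^tk_{ij}(r)X_j(t-r)\,\dd r.\label{eq:beta}
\end{align}
\end{defn}

Here $\beta_i\in[0,\lambda_i]$ is the rate at which the allele flows into colony $i$. The process $1-X$ is again a delay model, with $\bar g$ in place of $g$. We will use neither uniqueness nor the Markov property. For some long-term statements we need that both alleles keep being supplied to every colony. Call $i_0,\dots,i_n$ with $n\ge0$ a \emph{chain} if $c_{ij}+\int_0^\infty k_{ij}>0$ for all consecutive pairs $(i,j)$.

\medskip\noindent{\bf (M)} The limits $g_i(\infty)$ exist. From every $i$ there is a chain to some $j$ with $g_j(\infty)>0$, and a chain to some $j$ with $\bar g_j(\infty)>0$.

\begin{prop}\label{prop:embed}
The active coordinates of a finite network form a delay model in which $k$ decays and $g$ converges exponentially fast. Two-way mutation implies {\rm(M)}.
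\end{prop}

\begin{proof}
Split vectors and the matrix $(c_{ij})$ into active ($A$) and dormant ($S$) blocks, and put $G:=c_{SS}-\mathrm{diag}(\lambda_i)_{i>d}$. By irreducibility, $G$ generates a finite Markov chain that is killed almost surely. Thus $e^{Gt}$ has non-negative entries and decays exponentially. Variation of constants gives
\[
X_S(t)=m(t)+\int_0^te^{Gr}c_{SA}X_A(t-r)\,\dd r,\qquad m(t):=e^{Gt}X_S(0)+\int_0^te^{Gr}u_2^S\,\dd r.
\]
This yields \eqref{eq:delay} and \eqref{eq:beta} with $s=0$, $g=u_2^A+c_{AS}m$ and $k(r)=c_{AS}e^{Gr}c_{SA}$. The same computation for $1-X$ shows that $\bar g=u_1^A+c_{AS}\bar m\ge0$, where $\bar m$ is defined like $m$ from $1-X_S(0)$ and $u_1^S$.

For (M), follow a path of positive migration rates from $i$ to a colony with $u_2^j>0$. A stretch of seed banks between two active colonies makes the corresponding entry of $\int_0^\infty k$ positive. A final stretch of seed banks makes the corresponding entry of $g(\infty)$ positive. The argument for $\bar g$ is the same.
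\end{proof}

\begin{rem}[Infinitely many seed banks]
Suppose that one colony exchanges individuals with seed banks indexed by their wake-up rate $v>0$, according to a finite measure $\pi(\dd v)$ with finite first moment, cf.\ \cite{GHO20,J23}. If their initial frequencies are $y_v$, we obtain a delay model with $k(r)=\int ve^{-vr}\pi(\dd v)$ and $g(t)=u_2+\int y_ve^{-vt}\pi(\dd v)$. In particular, heavy-tailed dormancy times are allowed.
\end{rem}

\section{McKean's argument and the zeros of a square-root process}\label{sec:zeros}

We first isolate the properties of the distance from $X$ to a face. In this section $Z$ and $\theta$ are any processes satisfying the following hypothesis, with constants $L,C\ge1$ and $\gamma\in(0,1]$.

\medskip\noindent{\bf (H)} $Z$ is a continuous semimartingale with values in $[0,L]$ and deterministic $Z(0)>0$. The process $\theta$ is adapted and non-negative, and its paths are locally $\gamma$-H\"older continuous. For a continuous local martingale $M$ and progressively measurable $D$ and $\rho$,
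\begin{equation}\label{eq:H}
\dd Z=D\,\dd t+\dd M,\qquad\dd\langle M\rangle=2Z\rho\,\dd t,\qquad|D-\theta|+|\rho-1|\le C\sqrt Z.
\end{equation}

Near zero, $2Z$ thus resembles a squared Bessel process of random dimension $2\theta(t)$, and Feller's condition reads $\theta\ge1$. We write $\T:=\{t\ge0:Z(t)=0\}$.

McKean's argument applies martingale convergence to a logarithm. We need a quantitative version which tolerates a small defect $\eps$ in the drift. The power correction to the logarithm in its proof is a standard way of absorbing lower order terms.

\begin{lemma}\label{lem:mckean}
Let $W$ be a continuous semimartingale with values in $[0,L]$, finite variation part $A$ and martingale part $M$. Let $\eps>0$ be a continuous non-increasing deterministic function, and let $\sigma\le\sigma'$ be stopping times with $\sigma<\infty$ and $\eps(\sigma)\le1/4$. Suppose that, for some $C\ge1$ and $\delta\in(0,1]$,
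\[
\dd A\ge\big(1-\eps(t)-CW^\delta\big)\dd t,\qquad\dd\langle M\rangle\le2W(1+CW^\delta)\,\dd t\qquad\text{on }[\sigma,\sigma'].
\]
Then there is $C'=C'(C,\delta,L)$ such that, on $\{W(\sigma)>0\}$,
\[
\P\big\{W\text{ has a zero in }[\sigma,\sigma']\,\big|\,\F_\sigma\big\}\le C'\eps(\sigma)\big(1+|\log W(\sigma)|\big)+C'\,\E\Big[\int_\sigma^{\sigma'}\eps(t)\,\dd t\,\Big|\,\F_\sigma\Big].
\]
\end{lemma}

\begin{proof}
Let $K:=4C/\delta^2$, and for $w\in(0,L]$ define
\[
V(w):=\log(w/L)+K(w^\delta-L^\delta)\le0,\qquad f(t,w):=e^{\eps(t)V(w)}\in(0,1].
\]
The function $f$ is non-decreasing in $t$. With $q:=1+K\delta w^\delta$ and $h:=q-\delta(q-1)-\eps q^2$ we have
\[
w\,\partial_wf=\eps fq,\qquad w^2\partial_w^2f=-\eps fh.
\]
If $q\le2$, then $0\le h\le2$ and $q(1-\eps)-h\ge\delta(q-1)=4Cw^\delta$. By It\^o's formula, the finite variation part of $f(t,W(t))$ then increases at rate at least
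\[
\frac{\eps f}{W}\Big[q(1-\eps-CW^\delta)-h(1+CW^\delta)\Big]\ge\frac{\eps f}{W}\big[4C-(q+h)C\big]W^\delta\ge0.
\]
If $q>2$, then $w$ is bounded away from zero, so $\partial_wf\ge0$ and $|\partial_w^2f|$ are bounded by a constant times $\eps$. The rate is then at least $-C'\eps$.

Let $\tau_n:=\inf\{t\ge\sigma:W(t)\le1/n\}\wedge\sigma'\wedge(\sigma+n)$. Optional stopping and $1-e^{-v}\le v$ give
\[
\E\big[1-f(\tau_n,W(\tau_n))\,\big|\,\F_\sigma\big]\le\eps(\sigma)|V(W(\sigma))|+C'\,\E\Big[\int_\sigma^{\sigma'}\eps(t)\,\dd t\,\Big|\,\F_\sigma\Big].
\]
If $W$ has a zero in $[\sigma,\sigma']$, then $f(\tau_n,W(\tau_n))\to0$. Fatou's lemma finishes the proof.
\end{proof}

The lemma cannot be applied directly to $Z$ when $\theta$ moves across the level $1$. Indeed, $Z$ may have many zeros while $\theta<1$, and these could accumulate at a random time at which $\theta=1$. To exclude this, we add to $Z$ a term that is positive whenever $\theta<1$ and can only decrease slowly.

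\begin{prop}\label{prop:polar}
Under {\rm(H)}, almost surely $\theta(t)<1$ for all $t\in\T$.
\end{prop}

\begin{proof}
Fix $T,H\ge1$ and define the stopping time
\[
\sigma':=T\wedge\inf\big\{t\ge0:|\theta(t)-\theta(s)|>H(t-s)^\gamma\text{ for some }s<t\big\}.
\]
By continuity, $\theta$ is $\gamma$-H\"older with constant $H$ on $[0,\sigma']$. Put $\xi:=(1-\theta)^+$ and
\[
R(t):=\max_{0\le s\le t}\Big\{\big(\xi(s)/H\big)^{1/\gamma}-(t-s)\Big\}.
\]
The process $R$ is continuous and adapted, takes values in $[0,1]$, and has three further properties.
\begin{itemize}
\item[(a)] $R(t)+t$ is a running maximum. Hence $R$ has finite variation and $\dd R\ge-\dd t$.
\item[(b)] Taking $s=t$ shows that $\theta\ge1-HR^\gamma$.
\item[(c)] If $t\le\sigma'$ and $\theta(t)\ge1$, then $\xi(s)\le H(t-s)^\gamma$ for all $s\le t$. Hence $R(t)=0$.
\end{itemize}
Let $W:=Z+R^2$. Its martingale part is $M$. By (a), (b) and \eqref{eq:H}, its finite variation part satisfies
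\[
\dd A\ge\big(1-HR^\gamma-C\sqrt Z-2R\big)\dd t\ge\big(1-C_1W^{\gamma/2}\big)\dd t,
\]
and $\dd\langle M\rangle\le2W(1+C_1W^{\gamma/2})\,\dd t$, for a constant $C_1$. We apply Lemma \ref{lem:mckean} on $[0,\sigma']$ with a constant function $\eps$ and let $\eps\downarrow0$. It follows that $W$ almost surely has no zero in $[0,\sigma']$. By (c), there is no $t\le\sigma'$ with $Z(t)=0$ and $\theta(t)\ge1$. Finally, almost every path has $\sigma'=T$ for all large $H\in\N$, and $T\in\N$ is arbitrary.
\end{proof}

Next we measure the size of $\T$, writing $\dim$ for Hausdorff dimension. We use the following classical fact. If $\dd Q=a\,\dd t+\sqrt{2Q}\,\dd B$ with $a\in(0,1)$, then the zero set of $Q$ is, from its first point on, the closed range of a stable subordinator of index $1-a$ \cite{MO69}. It therefore has dimension $1-a$, and if $Q(0)=0$, so has its intersection with every interval $[0,u)$, $u>0$ \cite{Be99}.

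\begin{prop}\label{prop:dim}
Under {\rm(H)}, almost surely every open interval $J$ that meets $\T$ satisfies
\[
\dim(\T\cap J)=1-\inf_{t\in\T\cap J}\theta(t).
\]
\end{prop}

\begin{proof}
Fix $a\in(0,1)$, a finite stopping time $\sigma$ and a sign $\pm$. Let
\[
\zeta_\pm:=\inf\big\{t\ge\sigma:\pm(\theta(t)-a)\le C\sqrt{Z(t)}\ \text{ or }\ C\sqrt{Z(t)}\ge1/2\big\}.
\]
On $[\sigma,\zeta_\pm)$ we have $\rho\in[1/2,3/2]$ and $\pm(D-a\rho)\ge0$. Let $\hat\rho$ equal $\rho$ on this interval and $1$ afterwards. The clock $\Gamma(t):=\int_\sigma^t\hat\rho$ is bi-Lipschitz and so preserves dimension. On an extension of the probability space, $\tilde Z:=Z\circ\Gamma^{-1}$ satisfies
\[
\dd\tilde Z=\big((D/\rho)\circ\Gamma^{-1}\big)\dd u+\sqrt{2\tilde Z}\,\dd\tilde B\qquad\text{up to time }\Gamma(\zeta_\pm),
\]
with a Brownian motion $\tilde B$ in the time-changed filtration. Let $Q$ solve $\dd Q=a\,\dd u+\sqrt{2Q}\,\dd\tilde B$ with $Q(0)=Z(\sigma)$. Since $(\sqrt v-\sqrt w)^2\le|v-w|$, the stopped difference of $\tilde Z$ and $Q$ has no local time at zero \cite[Lemma IX.3.3]{RY99}. Tanaka's formula then gives $\pm(\tilde Z-Q)\ge0$ up to time $\Gamma(\zeta_\pm)$. Consequently, almost surely,
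\begin{itemize}
\item[(a)] $\dim(\T\cap[\sigma,\zeta_+))\le1-a$;
\item[(b)] if $Z(\sigma)=0$ and $\theta(\sigma)<a$, so that $\zeta_->\sigma$, then $\dim(\T\cap[\sigma,\sigma+u))\ge1-a$ for all $u>0$.
\end{itemize}
We use this for all rational $a$, and for the countably many stopping times $r$ and $\sigma_r\wedge n$. Here $r\ge0$ is rational, $n\in\N$, and $\sigma_r$ is the first point of $\T$ in $[r,\infty)$.

If $a<\inf_{\T\cap J}\theta$, then by continuity every $t\in\T\cap J$ lies in one of the intervals $[r,\zeta_+)$. So (a) gives $\dim(\T\cap J)\le1-a$. If instead $\theta(t)<a$ for some $t\in\T\cap J$, choose a rational $r\in J\cap[0,t)$ with $\theta<a$ on $[r,t]$. Then $\sigma_r\in[r,t]$, and (b) gives $\dim(\T\cap J)\ge1-a$. The infimum lies in $[0,1)$ by Proposition \ref{prop:polar}, and the claim follows.
\end{proof}

\section{Boundary classification}\label{sec:boundary}

Let $X$ be a delay model. Fix $I\subset\{1,\dots,d\}$ and values $e_i\in[0,1]$ for $i\in I$, at least one of which is $0$ or $1$, and let
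\[
F:=\{z\in[0,1]^d:z_i=e_i\text{ for all }i\in I\}.
\]
These \emph{boundary sections} include all proper faces of the cube and all single boundary points. Split $I$ into $I_0$, $I_1$ and $I_*$ according to whether $e_i=0$, $e_i=1$ or $0<e_i<1$. We study
\[
\T:=\{t\ge0:X(t)\in F\}\qquad\text{and}\qquad\tau:=\inf\T.
\]
The \emph{Feller index} of $F$ is the non-negative process
\begin{equation}\label{eq:index}
\theta(t):=\frac{|I_*|}2+\sum_{i\in I_0}\frac{2\beta_i(t)}{\alpha_i^2}+\sum_{i\in I_1}\frac{2(\lambda_i-\beta_i(t))}{\alpha_i^2}.
\end{equation}
Let $w_i:=2/\alpha_i^2$ on $I_0$, $w_i:=-2/\alpha_i^2$ on $I_1$, and $w_i:=0$ otherwise. By \eqref{eq:beta},
\begin{equation}\label{eq:linear}
\theta(t)=g_F(t)+\ell\cdot X(t)+\int_0^t\kappa(r)\cdot X(t-r)\,\dd r,
\end{equation}
where
\[
g_F(t):=\frac{|I_*|}2+\sum_{i\in I_1}\frac{2\lambda_i}{\alpha_i^2}+w\cdot g(t),\qquad\ell_j:=\sum_iw_ic_{ij},\qquad\kappa_j:=\sum_iw_ik_{ij}.
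\]
We write $|\kappa|:=\sum_j|\kappa_j|$ and $\kappa_j^-:=\max(-\kappa_j,0)$. Minimizing \eqref{eq:linear} over all measurable $[0,1]^d$-valued pasts gives the non-negative deterministic functions
\begin{equation}\label{eq:envelope}
\ut(t,z):=g_F(t)+\ell\cdot z-\sum_j\int_0^t\kappa_j^-(r)\,\dd r,\qquad\ut(t):=\min_{z\in F}\ut(t,z).
\end{equation}
Under (M) they have limits $\ut(\infty,z)$ and $\ut(\infty)$. For the event that the allele is absent from all colonies in $I$, that is for $I=I_0$, we simply have $\ut(t)=\sum_{i\in I}2g_i(t)/\alpha_i^2$. We can now state the main result.

\begin{thm}\label{thm:main}
For every delay model and every boundary section $F$ the following hold.
\begin{enumerate}
\item Almost surely, $\ut(t,X(t))\le\theta(t)<1$ for all $t\in\T$, and
\[
\dim(\T\cap J)=1-\inf_{t\in\T\cap J}\theta(t)\qquad\text{for every open interval $J$ that meets }\T.
\]
\item The support of the measure $\P\{\tau<\infty,(\tau,X(\tau))\in\cdot\,\}$ is the closure of
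\[
\{(t,z)\in(0,\infty)\times F:\ut(t,z)<1\}.
\]
In particular, for $T\in(0,\infty]$, we have $\P\{\tau<T\}=0$ if and only if $\ut(t)\ge1$ for all $t<T$.
\item If {\rm(M)} holds and $\ut(\infty)<1$, then almost surely $\T$ is unbounded, the limit points of $X(t)$ as $t\to\infty$ in $\T$ form the set $\{z\in F:\ut(\infty,z)\le1\}$, and
\[
\lim_{T\to\infty}\dim(\T\cap(T,\infty))=1-\ut(\infty).
\]
\item If $\int_0^\infty\sup_{s\ge t}(1-\ut(s))^+\,\dd t<\infty$, then $\T$ is almost surely bounded and $\P\{\tau=\infty\}>0$.
\end{enumerate}
\end{thm}

In a finite network $\ut$ converges exponentially fast by Proposition \ref{prop:embed}, so (iv) applies whenever $\ut(\infty)\ge1$. The classification is then complete.

\begin{cor}\label{cor:network}
In a finite network with two-way mutation, exactly one of the following holds.
\begin{enumerate}
\item $\inf_t\ut(t)\ge1$, and $F$ is almost surely never visited.
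\item $\inf_t\ut(t)<1\le\ut(\infty)$. Then $0<\P\{\tau<\infty\}<1$, and the visits to $F$ almost surely stop after a finite time.
\item $\ut(\infty)<1$, and $F$ is almost surely visited at arbitrarily large times.
\end{enumerate}
\end{cor}

\begin{rem}
Selection does not enter the criteria. In a general delay model satisfying (M), the theorem leaves the long-term behaviour undecided only if $\ut(\infty)=1$ and $\ut$ comes up to this limit too slowly for (iv). This cannot happen if the model is started from a $[0,1]^d$-valued history $\phi$ on $(-\infty,0)$, in the sense that $g(t)=g(\infty)+\int_t^\infty k(r)\phi(t-r)\,\dd r$. In that case \eqref{eq:envelope} gives $\ut(t)\ge\ut(\infty)$ for all $t$, and $\P\{\tau<\infty\}$ is $0$ or $1$.
\end{rem}

We spell out the result for the two models of Remark \ref{rem:two}. The cases not listed follow by exchanging the alleles or the islands.

\begin{cor}[Two-island diffusion]\label{cor:islands}
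Let $\alpha,\alpha'>0$ and assume two-way mutation. Then $\ut$ is constant in time, with the values
\[
\begin{array}{l|l}
F&\ut\\\hline
\text{edge }\{0\}\times[0,1]&2u_2/\alpha^2\\
\text{point }(0,z),\ 0<z<1&1/2+2(u_2+cz)/\alpha^2\\
\text{corner }(0,0)&2u_2/\alpha^2+2u_2'/(\alpha')^2\\
\text{corner }(0,1)&2(u_2+c)/\alpha^2+2(u_1'+c')/(\alpha')^2.
\end{array}
\]
From every interior state, $F$ is almost surely never visited if $\ut\ge1$. Otherwise it is almost surely visited on an unbounded set of times of dimension $1-\ut$. Almost surely, $2(u_2+cY(t))<\alpha^2$ whenever $X(t)=0$.
\end{cor}

\begin{proof}
Here $k=0$ and $g=(u_2,u_2')$. The table is read off from \eqref{eq:index}, and Theorem \ref{thm:main} gives the rest.
\end{proof}

\begin{cor}[Seed bank diffusion]\label{cor:seed}
Let $\alpha>0=\alpha'$, assume two-way mutation, and let $\tau$ be the first zero of $X$. Put
\[
\lambda':=u_1'+u_2'+c',\qquad y_-:=\frac{u_2'}{\lambda'},\qquad y_*:=\frac{\alpha^2/2-u_2}{c}.
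\]
Almost surely $Y(t)<y_*$ whenever $X(t)=0$. For every initial state $(x,y)\in(0,1)^2$ we have:
\begin{enumerate}
\item If $y_*\le\min(y,y_-)$, then $\tau=\infty$ almost surely.
\item If $y<y_*\le y_-$, then $0<\P\{\tau<\infty\}<1$ and the zero set of $X$ is almost surely bounded. On $\{\tau<\infty\}$, the law of $\tau$ has as its support the closure of $(0,t_1)$, where $t_1:=\frac1{\lambda'}\log\frac{y_--y}{y_--y_*}\in(0,\infty]$.
\item If $y_-<y_*$, then $X$ almost surely vanishes at arbitrarily large times. The law of $\tau$ has support $[t_0,\infty)$, where $t_0:=0$ for $y\le y_*$ and $t_0:=\frac1{\lambda'}\log\frac{y-y_-}{y_*-y_-}$ for $y>y_*$.
\end{enumerate}
\end{cor}

\begin{proof}
For $F=\{0\}$ we have $\theta=2(u_2+cY)/\alpha^2$. By the proof of Proposition \ref{prop:embed}, $\ut(t)=2(u_2+c\,m(t))/\alpha^2$ with $m(t)=y_-+(y-y_-)e^{-\lambda't}$. So $\ut(t)<1$ if and only if $m(t)<y_*$. Now apply Theorem \ref{thm:main}.
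\end{proof}

\begin{rem}
Part (ii) of Theorem \ref{thm:main} needs no assumption on mutation. In both models it shows that $X$ avoids $0$ from \emph{all} interior states if and only if $2u_2\ge\alpha^2$, which is \cite[Theorem 3.1]{BBGW17}. In the seed bank diffusion, however, the long-term threshold is $2(u_2+cy_-)\ge\alpha^2$. For instance, if $\alpha=c=c'=u_1'=1$, $u_2'=2$ and $u_2=0$, then $y_-=y_*=1/2$, and $X$ never hits $0$ provided that $y\ge1/2$.
\end{rem}

The proof of the theorem requires five lemmas. The first connects it with Section \ref{sec:zeros}. Define
\[
\Delta(z):=\sum_{i\in I_0\cup I_1}\frac{2|z_i-e_i|}{\alpha_i^2}+\sum_{i\in I_*}\frac{(z_i-e_i)^2}{2\alpha_i^2e_i(1-e_i)},\qquad Z:=\Delta(X),
\]
so that $\T$ is the zero set of $Z$.

\begin{lemma}\label{lem:distance}
The pair $(Z,\theta)$ satisfies {\rm(H)} with $\gamma=1/3$, and $C$ can be chosen such that also
\begin{equation}\label{eq:Dlower}
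D(t)\ge\ut(t)-C\sqrt{Z(t)}.
\end{equation}
Moreover, $\theta-\ell\cdot X$ has a deterministic modulus of continuity $\omega$ on $[0,\infty)$.
\end{lemma}

\begin{proof}
Let $Z_i$ be the $i$-th summand of $Z$. By It\^o's formula, its drift differs from the contribution of $i$ to \eqref{eq:index} by at most a constant times $|X_i-e_i|$. Its quadratic variation has rate $2Z_i\rho_i$, where
\[
\rho_i=1-|X_i-e_i|\quad(i\in I_0\cup I_1),\qquad\rho_i=\frac{X_i(1-X_i)}{e_i(1-e_i)}\quad(i\in I_*).
\]
The $B_i$ are independent, and $|X_i-e_i|$ is at most a constant times $\sqrt Z$. Hence \eqref{eq:H} holds with $\rho:=\sum_i\rho_iZ_i/Z$ on $\{Z>0\}$ and $\rho:=1$ on $\{Z=0\}$. Since $\theta(t)\ge\ut(t,X(t))$ and $\ut(t,\cdot)$ is affine with slope $\ell$, we also get \eqref{eq:Dlower}.

The coefficients in \eqref{eq:delay} are bounded, so $X$ is locally $1/3$-H\"older. Between times $t$ and $t+h$, the integral in \eqref{eq:linear} changes by at most
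\[
\|\kappa\|_{L^1}\sup_{s\le t}|X(s+h)-X(s)|+h\|\kappa\|_\infty,
\]
which gives the H\"older continuity of $\theta$. It also changes by at most $\|\kappa(\cdot+h)-\kappa\|_{L^1}+h\|\kappa\|_\infty$. This deterministic bound tends to zero with $h$, which gives $\omega$.
\end{proof}

The next lemma uses a barrier familiar from Krylov-Safonov theory \cite{KS81}.

\begin{lemma}\label{lem:barrier}
Let $J\subset\{1,\dots,d\}$ and $\eta,\Lambda>0$, and let $\sigma$ be a finite stopping time. Let $\varphi$ be an $\F_\sigma$-measurable $\Lambda$-Lipschitz path in $[2\eta,1-2\eta]^J$. Put
\[
V_j(s):=\frac{X_j(\sigma+s)-\varphi_j(s)}\eta,\qquad\chi:=\prod_{j\in J}(1-V_j^2)^2,\qquad\zeta:=\inf\{s\ge0:\max_{j\in J}|V_j(s)|\ge1\}.
\]
On $[0,\zeta)$ the drift of $\chi$ is at least $-C_\chi\chi$, where $C_\chi$ depends only on $\eta$, $\Lambda$ and the model. In particular, if $V(0)=0$, then $\P\{\zeta>T\,|\,\F_\sigma\}\ge e^{-C_\chi T}$ for every $T>0$.
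\end{lemma}

\begin{proof}
Before $\zeta$ we have $X_j\in[\eta,1-\eta]$. So the drift of $V_j$ is bounded by a constant $A$, and its quadratic variation has a rate between constants $0<v_-\le v_+$. With $q:=1-V_j^2$, the drift of $q^2$ is at least
\[
4v_--(4A+6v_+)q\ge-\frac{(4A+6v_+)^2}{16v_-}\,q^2.
\]
The factors of $\chi$ have no covariation, which gives the first claim. Hence $e^{C_\chi s}\chi(s)$, stopped at $\zeta$, is a submartingale. If $V(0)=0$, it starts at $1$ and vanishes at $\zeta$. Since $\chi\le1$ up to $\zeta$, the second claim follows.
\end{proof}

We use this to steer $\theta$ close to its lower bound without touching the boundary. Write $E_\delta:=[\delta,1-\delta]^d$.

\begin{lemma}\label{lem:steer}
Let $z\in F$ and $T,\eta,\delta>0$. There is $p>0$ with the following property. For every stopping time $\sigma$, on $\{\sigma<\infty,X(\sigma)\in E_\delta\}$ and with conditional probability at least $p$ given $\F_\sigma$, the process $X$ stays in $(0,1)^d$ during $[\sigma,\sigma+T]$ and
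\[
|X(\sigma+T)-z|\le\eta,\qquad\theta(\sigma+T)\le\ut(\sigma+T,z)+\eta+\int_T^{\sigma+T}|\kappa(r)|\,\dd r.
\]
\end{lemma}

\begin{proof}
Approximate the path $s\mapsto(\mathbf 1\{\kappa_j(T-s)<0\})_j$ in $L^1[0,T]$ by a Lipschitz path in $(0,1)^d$. Replace a short initial piece by a segment starting at $y\in E_\delta$, and a short final piece by a segment ending at an interior point close to $z$. Since $\kappa$ is bounded, we obtain paths $\varphi^y$ with $\varphi^y(0)=y$, $|\varphi^y(T)-z|\le\eta/2$ and
\[
\ell\cdot\varphi^y(T)+\int_0^T\kappa(r)\cdot\varphi^y(T-r)\,\dd r\le\ell\cdot z-\sum_j\int_0^T\kappa_j^-(r)\,\dd r+\frac\eta2.
\]
These paths depend continuously on $y$. Their Lipschitz constants are bounded above, and their distances to the boundary are bounded below, uniformly in $y\in E_\delta$.

Suppose that $X(\sigma+\cdot)$ stays in a sufficiently thin tube around $\varphi^{X(\sigma)}$ during $[0,T]$. Then all the assertions follow from \eqref{eq:linear} and \eqref{eq:envelope}, because the part $r>T$ of the integrals contributes at most $\int_T^{\sigma+T}|\kappa|$ to the difference $\theta-\ut$. Lemma \ref{lem:barrier} bounds the conditional probability of this event from below.
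\end{proof}

\begin{lemma}\label{lem:hit}
Let $z\in F$, $a\in(0,1)$ and $\eta>0$. There is $r_1>0$ with the following property. For every stopping time $v$, on $\{v<\infty,\ |X(v)-z|\le r_1,\ \theta(v)\le a-\eta\}$ and with conditional probability at least $1/2$ given $\F_v$, the first visit $\tau'\ge v$ to $F$ satisfies
\[
\tau'\le v+\eta,\qquad|X(\tau')-z|\le\eta,\qquad\theta(\tau')\le a.
\]
\end{lemma}

\begin{proof}
Let $b:=(1-a)/2$. Choose $r_0\le\eta$ such that, on the closed $r_0$-ball around $z$, we have $C\sqrt\Delta\le b/2$ and $y\mapsto\ell\cdot y$ oscillates by at most $\eta/2$. Next choose $h\le\eta$ such that $\omega(h)\le\eta/2$ and
\[
\P\Big\{\sup_{s\le h}|X(v+s)-X(v)|\ge r_0/2\,\Big|\,\F_v\Big\}\le1/4.
\]
By Doob's inequality and the boundedness of the coefficients, $h$ can be chosen independently of $v$.

Let $r_1\le r_0/2$, and let $v'$ be the minimum of $v+h$ and the first time after $v$ at which $|X-z|\ge r_0$. Then $\P\{v'<v+h\,|\,\F_v\}\le1/4$, and $\theta\le a$ on $[v,v']$. On $[v,\tau'\wedge v')$ the drift of $Z^b$ is
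\[
bZ^{b-1}\big(D-(1-b)\rho\big)\le bZ^{b-1}\big(a-1+b+C\sqrt Z\big)\le-\tfrac12b^2L^{b-1}.
\]
Stopping when $Z\le1/n$ and letting $n\to\infty$ yields
\[
\E[\tau'\wedge v'-v\,|\,\F_v]\le2b^{-2}L^{1-b}Z(v)^b.
\]
For small $r_1$ this is at most $h/4$, so that $\P\{\tau'\wedge v'=v+h\,|\,\F_v\}\le1/4$. With conditional probability at least $1/2$ we therefore have $\tau'<v'=v+h$, which implies the claim.
\end{proof}

The last lemma shows that the process keeps returning to the interior.

\begin{lemma}\label{lem:interior}
Under {\rm(M)}, $\displaystyle\lim_{\delta\downarrow0}\,\limsup_{t\to\infty}\int_t^{t+1}\P\{X(s)\notin E_\delta\}\,\dd s=0$.
\end{lemma}

\begin{proof}
Let $o_i(\eps):=\limsup_{t\to\infty}\int_t^{t+1}\P\{X_i(s)\le\eps\}\,\dd s$. By the symmetry between $X$ and $1-X$, it suffices to show that $o_i(0+)=0$ for all $i$.

For $\eps\le1/3$ put $\Lambda_\eps:=\log(1+1/\eps)$, and define $f$ by $f(0)=0$ and $f'(y)=\Lambda_\eps^{-1}\log\frac{1+\eps}{y+\eps}$. On $[0,1]$, each of $f$, $yf'$ and $y|f''|$ lies between $0$ and $1/\Lambda_\eps$. Moreover $f'\ge0$ on $[0,1]$, and $f'\ge1/2$ on $[0,\eps]$. It\^o's formula for $f(X_i)$ gives
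\[
\E\int_t^{t+1}\beta_i(s)\mathbf 1\{X_i(s)\le\eps\}\,\dd s\le\frac{C_2}{\Lambda_\eps},
\]
with $C_2$ independent of $t$ and $\eps$. Hence, for every $\eta>0$,
\begin{equation}\label{eq:occupation}
o_i(0+)\le\limsup_{t\to\infty}\int_t^{t+1}\P\{\beta_i(s)<\eta\}\,\dd s.
\end{equation}
If $g_i(\infty)>0$, the right-hand side vanishes for small $\eta$.

Suppose next that the measure $c_{ij}\delta_0(\dd r)+k_{ij}(r)\,\dd r$ gives mass $m>0$ to some interval $[0,R]$. If $s\ge R$ and $\beta_i(s)<\eps m/2$, then the set $\{r\le R:X_j(s-r)\le\eps\}$ carries at least half of this mass. Markov's inequality, Fubini's theorem and \eqref{eq:occupation} give $o_i(0+)\le2o_j(\eps)$, and so $o_i(0+)\le2o_j(0+)$. Induction along the chains in (M) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\bf Part 1: the visiting times.} The bound $\ut(t,X(t))\le\theta(t)$ is immediate from \eqref{eq:linear}. The rest of (i) follows from Lemma \ref{lem:distance} and Propositions \ref{prop:polar} and \ref{prop:dim}.

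\medskip
{\bf Part 2: the first visit.} We have $\tau>0$. By (i), on $\{\tau<\infty\}$ the pair $(\tau,X(\tau))$ almost surely belongs to the set displayed in (ii). Conversely, let $t>0$ and $z\in F$ with $\ut(t,z)<1$. Let $\eta>0$ be so small that $a:=\ut(t,z)+2\eta<1$, and take $r_1$ from Lemma \ref{lem:hit}. Apply Lemma \ref{lem:steer} with $\sigma=0$, $T=t$ and accuracy $\eta\wedge r_1$, and then Lemma \ref{lem:hit} with $v=t$. With positive probability, $\tau\in[t,t+\eta]$ and $|X(\tau)-z|\le\eta$. As $\eta$ can be arbitrarily small, $(t,z)$ lies in the support. The last assertion of (ii) follows because $\ut$ is continuous.

\medskip
{\bf Part 3: recurrence.} Fix $z\in F$ and $\eta>0$ with $a:=\ut(\infty,z)+4\eta<1$. Choose $T$ such that $\int_T^\infty|\kappa|\le\eta$ and $\ut(t,z)\le\ut(\infty,z)+\eta$ for all $t\ge T$. Given $\delta>0$, let $\sigma_1$ be the first visit to $E_\delta$, and let $\sigma_{n+1}$ be the first visit to $E_\delta$ after $\sigma_n+T+\eta$. Let $A_n\in\F_{\sigma_{n+1}}$ be the event that $\sigma_n<\infty$ and that
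\begin{equation}\label{eq:success}
X(t)\in F,\qquad|X(t)-z|\le\eta,\qquad\theta(t)\le a
\end{equation}
for some $t\in[\sigma_n,\sigma_n+T+\eta]$. By Lemmas \ref{lem:steer} and \ref{lem:hit}, $\P\{A_n\,|\,\F_{\sigma_n}\}\ge p/2$ on $\{\sigma_n<\infty\}$, with $p>0$ independent of $n$. By the conditional Borel-Cantelli lemma, infinitely many $A_n$ occur almost surely on the event that all $\sigma_n$ are finite. By Lemma \ref{lem:interior}, the probability of that event tends to $1$ as $\delta\downarrow0$. Thus \eqref{eq:success} almost surely holds at arbitrarily large times.

Now let $\eta\downarrow0$ along a sequence, and let $z$ run through a countable dense subset of $\{z\in F:\ut(\infty,z)<1\}$. This set is non-empty, $F$ is convex and $\ut(\infty,\cdot)$ is affine, so its closure is $\{z\in F:\ut(\infty,z)\le1\}$. Every point of the closure is therefore a limit point of $X$ along $\T$, and the lower limit of $\theta$ along $\T$ is at most $\ut(\infty)$. The reverse inclusion and the reverse inequality follow from (i), since $\ut(t,\cdot)$ converges uniformly. The dimension formula in (i) now gives the last assertion of (iii).

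\medskip
{\bf Part 4: transience.} The function $\eps(t):=\sup_{s\ge t}(1-\ut(s))^++e^{-t}$ is continuous, positive, non-increasing and integrable. By \eqref{eq:H} and \eqref{eq:Dlower}, Lemma \ref{lem:mckean} applies to $W=Z$ with $\delta=1/2$ and $\sigma'=\infty$. For every $z_0>0$ there are therefore numbers $p_n(z_0)\to0$ such that, for large $n$ and every finite stopping time $\sigma\ge n$,
\begin{equation}\label{eq:late}
\P\{\T\cap[\sigma,\infty)\ne\emptyset\,|\,\F_\sigma\}\le p_n(z_0)\qquad\text{on }\{Z(\sigma)\ge z_0\}.
\end{equation}
Since $Z$ is bounded and $M(t)/t\to0$, we have $t^{-1}\int_0^tD\to0$ almost surely. Together with $D\ge1-\eps-C\sqrt Z$, this forces $\limsup_{t\to\infty}C\sqrt{Z(t)}\ge1$. So $\sigma:=\inf\{t\ge n:Z(t)\ge(2C)^{-2}\}$ is finite, and letting $n\to\infty$ in \eqref{eq:late} shows that $\T$ is almost surely bounded.

Finally, fix a compact neighbourhood of $x$ in $(0,1)^d$, and let $z_0>0$ be the minimum of $\Delta$ on it. Choose $n$ large with $p_n(z_0)<1$. By Lemma \ref{lem:barrier} with $\varphi\equiv x$, the process stays in this neighbourhood up to time $n$ with positive probability. Then \eqref{eq:late} with $\sigma=n$ gives $\P\{\tau=\infty\}>0$.
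\end{proof}

\section{Moments and the stationary distribution near the boundary}\label{sec:moments}

The function $\ut$ keeps its meaning above the critical value $1$, where it measures how unlikely it is to find $X$ close to $F$. Note that if $F$ is a face, then $\Delta$ is comparable to the distance from $F$.

\begin{thm}\label{thm:tail}
For every delay model, every boundary section $F$ and every $t>0$,
\[
\P\{\Delta(X(t))\le r\}=r^{\ut(t)+o(1)}\qquad\text{as }r\downarrow0.
\]
If {\rm(M)} holds and $X(t)$ converges in law to $\mu$, then $\mu\{\Delta\le r\}=r^{\ut(\infty)+o(1)}$.
\end{thm}

\begin{rem}
Consequently, $\E[\Delta(X(t))^{-p}]$ is finite for $0<p<\ut(t)$ and infinite for $p>\ut(t)$. In our models the memory thus leaves no gap of the kind found in \cite{FGW26} for the Volterra square-root process. For two colonies with two-way mutation, convergence to the stationary distribution $\mu$ is proved in \cite[Section 2]{BBGW17}. The theorem gives
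\[
\mu\{X\le r\}=r^{2u_2/\alpha^2+o(1)}\quad\text{(two islands)},\qquad\mu\{X\le r\}=r^{2(u_2+cy_-)/\alpha^2+o(1)}\quad\text{(seed bank)}.
\]
For two islands with strictly positive mutation rates, finer information is contained in the heat kernel bounds of \cite{EM16}. Those bounds do not apply to seed banks.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
We use a test function modelled on the Laplace transform of the squared Bessel process. For $a,\nu>0$, $r\in(0,1]$ and $s\le t$, let
\[
u:=r+t-s,\qquad f(s):=u^{-a}e^{-\nu Z(s)/u}.
\]
By It\^o's formula, the drift of $f$ is
\begin{equation}\label{eq:laplace}
f\cdot\Big[\frac{a-\nu D}{u}+\frac{\nu(\nu\rho-1)Z}{u^2}\Big].
\end{equation}

{\bf Part 1: upper bound.} There is nothing to prove if $\ut(t)=0$. Otherwise let $0<a<a'<\ut(t)$ and $\nu\in(a/a',1)$, and choose $0<h\le t\wedge1$ with $\ut\ge a'$ on $[t-h,t]$. By \eqref{eq:H} and \eqref{eq:Dlower}, there is $z_0>0$ such that on this interval \eqref{eq:laplace} is non-positive whenever $Z\le z_0$. When $Z>z_0$, it is at most a constant times $\sup_{0<u\le2}u^{-a-2}e^{-\nu z_0/u}<\infty$. Since $f(t-h)\le h^{-a}$, we obtain
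\[
\E\big[e^{-\nu Z(t)/r}\big]\le C_3r^a\qquad\text{for all }r\le1,
\]
and hence $\P\{Z(t)\le r\}\le eC_3r^a$. If $a'<\ut(\infty)$, then $h=1$ and one constant $C_3$ work for all large $t$, so the bound passes to $\mu$.

\medskip
{\bf Part 2: a local lower bound.} Let $z\in F$ with $z_j\in(0,1)$ for all $j\notin I$, and let $a>\eta>0$ and $1<\nu<a/(a-\eta)$. We claim that for every sufficiently small $h>0$ there are $r_1,c_1>0$ such that, for all $v\ge0$ and $r\le h$,
\begin{equation}\label{eq:local}
\E\big[e^{-\nu Z(v+h)/r}\,\big|\,\F_v\big]\ge c_1r^a\qquad\text{on }\{|X(v)-z|\le r_1,\ \theta(v)\le a-3\eta\}.
\end{equation}
Consider the neighbourhood
\[
U:=\{y\in[0,1]^d:\Delta(y)<z_0,\ |y_j-z_j|<\eta_0\text{ for all }j\notin I\}.
\]
Choose $z_0$ and $\eta_0$ so small that $\ell\cdot y$ oscillates by at most $\eta$ on $U$, that $z_j\in[2\eta_0,1-2\eta_0]$ for $j\notin I$, and that
\[
C\sqrt{z_0}\le\min\{a/\nu-(a-\eta),\ 1-1/\nu\}.
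\]
Let $\chi$ be the barrier of Lemma \ref{lem:barrier} for the coordinates outside $I$, with $\sigma=v$, radius $\eta_0$ and the constant path $z$. Let $h\le1/2$ be so small that $\omega(h)\le\eta$ and
\begin{equation}\label{eq:hsmall}
e^{C_\chi h}\sup_{0<u\le2h}u^{-a}e^{-\nu z_0/u}\le e^{-\nu}/4.
\end{equation}
Finally, choose $r_1$ such that $|X(v)-z|\le r_1$ implies $X(v)\in U$, $Z(v)\le h$ and $\chi(0)\ge1/2$.

Take $t=v+h$ in the definition of $f$, and work on the event in \eqref{eq:local}. Up to time $t$ and until $X$ leaves $U$, we have $\theta\le a-\eta$, hence $\nu D\le a$ and $\nu\rho\ge1$. So \eqref{eq:laplace} is non-negative. The processes $f$ and $\chi$ are driven by different Brownian motions. Therefore $e^{C_\chi s}\chi(s)f(v+s)$, for $s\le h$ and stopped when $X$ leaves $U$, is a bounded submartingale. Its initial value is at least $e^{-\nu}/2$. At an exit from $U$, either $\chi=0$ or $Z=z_0$, so its value is at most $e^{-\nu}/4$ by \eqref{eq:hsmall}. If there is no exit, its final value is at most $e^{C_\chi h}r^{-a}e^{-\nu Z(v+h)/r}$. This proves \eqref{eq:local} with $c_1=e^{-\nu-C_\chi h}/4$.

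\medskip
{\bf Part 3: lower bound.} Let $a>\ut(t)$. Choose $z$ as in Part 2 and $\eta>0$ with $\ut(t,z)\le a-5\eta$. Then choose $h<t$ small enough for Part 2 and such that $\ut(t-h,z)\le a-4\eta$. By Lemma \ref{lem:steer} with $\sigma=0$ and $T=t-h$, the event in \eqref{eq:local} has positive probability for $v=t-h$. Hence there is $c_2>0$ with
\begin{equation}\label{eq:lower}
\E\big[e^{-\nu Z(t)/r}\big]\ge c_2r^a\qquad\text{for all }r\le h.
\end{equation}

For $\mu$, let $a>\ut(\infty)$. Choose $z$ and $\eta$ with $\ut(\infty,z)\le a-6\eta$, and $T$ with $\int_T^\infty|\kappa|\le\eta$. Lemma \ref{lem:interior} provides $\delta>0$ and deterministic times $\sigma_n\to\infty$ with $\P\{X(\sigma_n)\in E_\delta\}\ge1/2$. By Lemma \ref{lem:steer}, for large $n$ the event in \eqref{eq:local} has probability at least $p/2$ for $v=\sigma_n+T$. So \eqref{eq:lower} holds at the times $\sigma_n+T+h$ with a common constant, and it passes to $\mu$.

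In both cases we conclude as follows. For $b\in(0,1)$, the left-hand side of \eqref{eq:lower} is at most $\P\{Z\le r^b\}+e^{-\nu r^{b-1}}$. Thus $\P\{Z\le r^b\}\ge c_2r^a/2$ for small $r$. Letting $b\uparrow1$ and letting $a$ decrease to $\ut(t)$, respectively $\ut(\infty)$, completes the proof.
\end{proof}

\end{document}
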